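\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\x}{{\bm x}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bb}{{\bm b}}
\newcommand{\ba}{{\bm \alpha}}
\newcommand{\bell}{{\bm \ell}}
\newcommand{\bzeta}{{\bm \zeta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Sharp extension for the moment curve via Maclaurin's inequality]
{Sharp extension for the moment curve on finite fields \\ via Maclaurin's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp $L^2\to L^{2d}$ extension inequality for the moment curve in $\F_q^d$, and of the characterization of its maximizers, in every dimension $d\geq 2$ and every characteristic $p>d$. Splitting a generating function into linear factors reduces both statements to Maclaurin's inequality. The same identity yields a stability estimate with the best possible constant.
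\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The range of exponents in the Fourier extension problem for the moment curve $t\mapsto (t,t^2,\ldots,t^d)$ in $\R^d$ was determined by Drury \cite{Dr85}. Maximizers exist by work of Biswas--Stovall \cite{BS23}, but they have not been identified. Over a finite field, the range of exponents was found by Mockenhaupt--Tao \cite{MT}, and the decisive estimate is the one from $L^2$ to $L^{2d}$. The search for optimal constants over finite fields began with Gonz\'alez-Riquelme and Oliveira e Silva \cite{GROS}, who treated several quadratic surfaces.

\smallskip

Biswas, Carneiro, Flock, Oliveira e Silva, Stovall and Tautges \cite{I} conjectured that the maximizers of the $L^2\to L^{2d}$ inequality on the moment curve in $\F_q^d$ are exactly the functions of constant modulus. They proved this for $d\leq 20$ and for $q\geq \frac{d(d-1)}{2\log 6}+\frac{2d-1}{3}$, using Muirhead's inequality, Strassen's theorem and a computer verification. Together with Madrid, they later settled all cases \cite{II}. That proof recasts the problem in terms of rearrangements of a random sample, merges two letters of the alphabet, and conditions on the merged sample to isolate a family of one-variable polynomials. A monotonicity property of these polynomials shows that averaging two coordinates increases the functional, and compactness finishes the argument. Gon\c{c}alves \cite{Go26} then derived the probabilistic statement from a more general inequality for permutation matches, again by averaging two coordinates at a time. As pointed out in \cite{II}, the underlying polynomial inequality, without its cases of equality, is also contained in a Schur-concavity theorem of Pe\v{s}kir \cite[Theorem 3.6]{Pe95}, which relies on a result of Rinott \cite{Ri73}.

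\smallskip

In this note we treat all coordinates at once. We write the deficit in the inequality as a sum of non-negative terms, from which the optimal constant and the maximizers can be read off. No symmetrization, conditioning or compactness is involved.

\subsection{Setup}
Let $d\geq 2$, and let $\F_q$ be a finite field of characteristic $p>d$; in particular, $q>d$. Put $e(y):=\exp(2\pi i\,{\rm Tr}(y)/p)$, where ${\rm Tr}:\F_q\to\F_p$ is the trace. Write $\gamma(t):=(t,t^2,\ldots,t^d)$ and $\Gamma:=\gamma(\F_q)$. We give $\Gamma$ the uniform probability measure $\sigma$, and $\F_q^d$ the counting measure $\dd\x$. The extension of $f:\Gamma\to\C$ is
\[
(f\sigma)^\vee(\x):=\frac1q\sum_{t\in\F_q}f(\gamma(t))\,e(\x\cdot\gamma(t)),\qquad \x\in\F_q^d.
\]

For $\ba=(\alpha_t)_{t\in\F_q}$ with entries in $\Z_{\geq0}$, we use the notation $|\ba|:=\sum_t\alpha_t$, $\bu^{\ba}:=\prod_t u_t^{\alpha_t}$ and $\binom{d}{\ba}:=d!/\prod_t\alpha_t!$. Set
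\begin{equation}\label{eq:A}
\A:=\frac1{q^d}\sum_{|\ba|=d}\binom{d}{\ba}^2=\frac1{q^d}\sum_{\bell\in\mathcal P_d}\binom{d}{\bell}^2\binom{q}{\bb(\bell)}.
\end{equation}
The second expression is the one used in \cite{I}. There $\mathcal P_d$ is the set of partitions of $d$, and $\bb(\bell)=(b_0,\ldots,b_d)$ records how often each of $0,\ldots,d$ occurs in $\bell$, once $\bell$ is padded with zeros to length $q$. The two sums agree because the padded partition has $\binom{q}{\bb(\bell)}=q!/(b_0!\cdots b_d!)$ distinct rearrangements $\ba$. Since $\sum_{|\ba|=d}\binom{d}{\ba}=q^d$ and some summand exceeds $1$, we have $\A>1$.

\subsection{Main results}
The following is \cite[Conjecture 1]{I}, first proved in full in \cite{II}. It contains both main theorems of \cite{I}.

\begin{theorem}\label{Thm1}
Let $p>d\geq2$. Every $f:\Gamma\to\C$ satisfies
\begin{equation}\label{eq:main}
\|(f\sigma)^\vee\|_{L^{2d}(\F_q^d,\dd\x)}\leq \A^{\frac1{2d}}\,\|f\|_{L^2(\Gamma,\dd\sigma)},
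\end{equation}
with equality if and only if $|f|$ is constant. In particular, the constant is optimal.
\end{theorem}

A few more lines give a quantitative version, which we have not seen elsewhere. For deficit terms in the related Khinchin inequalities, see \cite{CS26, JTT25}.

\begin{theorem}\label{Thm2}
Let $p>d\geq2$. If $\|f\|_{L^2(\Gamma,\dd\sigma)}=1$, then
\begin{equation}\label{eq:stab}
\A-\|(f\sigma)^\vee\|_{L^{2d}(\F_q^d,\dd\x)}^{2d}\geq\frac{\A-1}{q-1}\,\big\||f|^2-1\big\|_{L^2(\Gamma,\dd\sigma)}^2.
\end{equation}
Equality holds when $f$ is supported at one point, so the factor $\frac{\A-1}{q-1}$ cannot be increased.
\end{theorem}

The proof has two steps.

\subsubsection*{Step 1. Counting solutions} By orthogonality, $\|(f\sigma)^\vee\|_{2d}^{2d}$ is a constant multiple of the coefficient of $z^d$ in $\prod_t\phi(u_tz)$, where $u_t=|f(\gamma(t))|^2$ and $\phi(z)=\sum_k z^k/(k!)^2$. The count is that of \cite[\S2.1]{I}, and the generating function is familiar from the enumeration of abelian squares \cite{RS09}.

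\subsubsection*{Step 2. Linear factors} We have $\phi(z)=\prod_m(1+c_mz)$ with $c_m>0$. If the $u_t$ have mean $1$, then Maclaurin's inequality gives
\[
\prod_t\phi(u_tz)=\prod_m\prod_t(1+c_mu_tz)\preceq\prod_m(1+c_mz)^q=\phi(z)^q,
\]
where $\preceq$ compares coefficients. This is already \eqref{eq:main}.

\smallskip

The idea of bounding even moments by factoring a generating function with real zeros is due to Newman \cite{Ne75}. The work closest to ours in method is that of Havrilla--Nayar--Tkocz \cite{HNT}, who combine such a factorization with Newton's inequalities to compare moments of different orders. Here the order is fixed. We group the linear factors according to the zero $-1/c_m$ they come from, and compare $\bu$ with a constant vector within each group.

\section{Proofs}\label{Proofs}

By homogeneity, we may assume that $\|f\|_{L^2(\Gamma,\dd\sigma)}=1$. The numbers $u_t:=|f(\gamma(t))|^2$ are then non-negative and have mean $1$. We write $[z^d]F$ for the coefficient of $z^d$ in $F$, and
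\[
\phi(z):=\sum_{k=0}^\infty\frac{z^k}{(k!)^2}.
\]

\subsection{Counting solutions}
The multinomial theorem gives
\[
\big((f\sigma)^\vee(\x)\big)^d=\frac1{q^d}\sum_{|\ba|=d}\binom{d}{\ba}(f\circ\gamma)^{\ba}\,e(\x\cdot\bzeta_{\ba}),\qquad \bzeta_{\ba}:=\sum_{t\in\F_q}\alpha_t\,\gamma(t).
\]
The coordinates of $\bzeta_{\ba}$ are the first $d$ power sums of the roots of $\prod_t(X-t)^{\alpha_t}$. Since $1,\ldots,d$ are invertible in $\F_q$, Newton's identities recover this polynomial, and hence $\ba$, from $\bzeta_{\ba}$. The characters $\x\mapsto e(\x\cdot\bzeta_{\ba})$ are therefore distinct, and by orthogonality
\begin{equation}\label{eq:count}
\|(f\sigma)^\vee\|_{2d}^{2d}=\frac1{q^d}\sum_{|\ba|=d}\binom{d}{\ba}^2\bu^{\ba}=\frac{(d!)^2}{q^d}\,[z^d]\prod_{t\in\F_q}\phi(u_tz).
\end{equation}

\subsection{Two classical facts}
The first is the product formula for the Bessel function, $J_0(w)=\prod_{m\geq1}(1-w^2/j_m^2)$, where $0<j_1<j_2<\cdots$ are its positive zeros \cite[\S15.25 and \S15.41]{Wa44}. With $w^2=-4z$ and $c_m:=4/j_m^2$, it reads as follows.

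\begin{lemma}\label{Bessel}
There are $c_1,c_2,\ldots>0$ with $\sum_m c_m<\infty$ such that $\phi(z)=\prod_{m\geq1}(1+c_mz)$.
\end{lemma}

The second concerns the elementary symmetric means $E_k=E_k(\bu)$, defined by
\begin{equation}\label{eq:E}
\prod_{t\in\F_q}(1+u_tz)=\sum_{k=0}^q\binom qk E_k\,z^k.
\end{equation}
It is a weak form of Maclaurin's inequality \cite[Theorem 52]{HLP}.

\begin{lemma}\label{Maclaurin}
If the $u_t$ are non-negative with mean $1$, then $1=E_0=E_1\geq E_2\geq\cdots\geq E_q\geq0$.
\end{lemma}

Both citations can be avoided; see \S\ref{sec:inputs}. We also note that $q(q-1)E_2=q^2-\sum_tu_t^2$, that is,
\begin{equation}\label{eq:var}
1-E_2=\frac1{q-1}\,\big\||f|^2-1\big\|_{L^2(\Gamma,\dd\sigma)}^2.
\end{equation}

\subsection{Proof of Theorem \ref{Thm1}}\label{sec:proof1}
By Lemma \ref{Bessel} and \eqref{eq:E},
\[
\prod_{t\in\F_q}\phi(u_tz)=\prod_{m\geq1}\prod_{t\in\F_q}(1+c_mu_tz)=\prod_{m\geq1}\,\sum_{k=0}^q\binom qk c_m^k\,E_k\,z^k.
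\]
All terms are non-negative for $z\geq0$, so we may expand freely. Then \eqref{eq:count} becomes
\begin{equation}\label{eq:expansion}
\|(f\sigma)^\vee\|_{2d}^{2d}=\sum_{\bk}w_{\bk}\prod_m E_{k_m},\qquad w_{\bk}:=\frac{(d!)^2}{q^d}\prod_m\binom q{k_m}c_m^{k_m}>0,
\end{equation}
where $\bk=(k_1,k_2,\ldots)$ runs over the sequences of non-negative integers with sum $d$. The weights $w_{\bk}$ do not depend on $f$. When $|f|\equiv1$, every $E_k$ equals $1$ and \eqref{eq:count} equals $\A$, so $\sum_{\bk}w_{\bk}=\A$. Hence
\begin{equation}\label{eq:deficit}
\A-\|(f\sigma)^\vee\|_{2d}^{2d}=\sum_{\bk}w_{\bk}\Big(1-\prod_mE_{k_m}\Big).
\end{equation}
Each term on the right is non-negative by Lemma \ref{Maclaurin}, which proves \eqref{eq:main}. If $|f|$ is constant, every term vanishes. Otherwise $E_d\leq E_2<1$ by \eqref{eq:var}, and the term with $\bk=(d,0,0,\ldots)$ is positive. \qed

\subsection{Proof of Theorem \ref{Thm2}}\label{sec:proof2}
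Let $B$ be the sum of the weights $w_{\bk}$ over those $\bk$ having an entry $k_m\geq2$. For such $\bk$ we have $\prod_mE_{k_m}\leq E_2$ by Lemma \ref{Maclaurin}, and for all other $\bk$ the product equals $1$. Thus \eqref{eq:deficit} gives
\begin{equation}\label{eq:B}
\A-\|(f\sigma)^\vee\|_{2d}^{2d}\geq B\,(1-E_2).
\end{equation}
If $f$ is supported at one point, then $E_k=0$ for all $k\geq2$, so \eqref{eq:B} is an equality. In that case $\|(f\sigma)^\vee\|_{2d}^{2d}=1$ by \eqref{eq:count}, and therefore $B=\A-1$. Now apply \eqref{eq:var}. \qed

\section{Concluding remarks}

\subsection{On the classical inputs}\label{sec:inputs}
Neither lemma conceals a difficulty: the first can be replaced by Rolle's theorem, and the second amounts to completing a square. We include these standard arguments, which make the proof independent of \cite{HLP} and \cite{Wa44}.

\smallskip

For Lemma \ref{Maclaurin}, let $(U_1,\ldots,U_q)$ list the $u_t$ in a uniformly random order, so that $E_k=\E[U_1\cdots U_k]$. Let $1\leq k<q$. Multiplying inside the expectation by $1=\frac1q\sum_jU_j$ gives $E_k=\frac kq\,\E[U_1^2U_2\cdots U_k]+\frac{q-k}q\,E_{k+1}$. By symmetry,
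\[
E_k-E_{k+1}=\frac k{2q}\,\E\big[(U_1-U_2)^2\,U_3\cdots U_{k+1}\big]\geq0.
\]

\smallskip

In place of Lemma \ref{Bessel} one can use Laguerre polynomials. If a real polynomial $P$ of degree $N$ has only real zeros, then so does $P+P'$. Indeed, Rolle's theorem applied to $\exp(z)P(z)$ provides $N-1$ real zeros, counted with multiplicity, and the last zero must then be real too. Hence $(1+\frac{\dd}{\dd z})^Nz^N=N!\sum_k\binom Nk z^k/k!$ has only real zeros, which are negative because its coefficients are positive. It follows that
\[
\phi_N(z):=\sum_{k=0}^N\binom Nk\frac{(z/N)^k}{k!}=\prod_{m=1}^N(1+c_{N,m}z),\qquad c_{N,m}>0.
\]
Let $\Phi_N(\bu)$ be the right-hand side of \eqref{eq:count} with $\phi_N$ in place of $\phi$. It has an expansion of the form \eqref{eq:expansion}, now with finitely many terms. With $\bm 1:=(1,\ldots,1)$ and $\bm\delta:=(q,0,\ldots,0)$, the argument of \S\ref{sec:proof2} therefore gives
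\[
\Phi_N(\bm 1)-\Phi_N(\bu)\geq\big(\Phi_N(\bm 1)-\Phi_N(\bm\delta)\big)(1-E_2).
\]
As $N\to\infty$, each coefficient of $\phi_N$ tends to the corresponding coefficient of $\phi$. So $\Phi_N(\bm 1)\to\A$, $\Phi_N(\bm\delta)\to1$ and $\Phi_N(\bu)\to\|(f\sigma)^\vee\|_{2d}^{2d}$, and we obtain \eqref{eq:stab}. Since $\A>1$, this implies \eqref{eq:main}, with strict inequality for non-constant $|f|$. Equality for constant $|f|$ is immediate from \eqref{eq:count}.

\subsection{Related curves}
The curve entered only through the injectivity of $\ba\mapsto\bzeta_{\ba}$ on $\{|\ba|=d\}$. Both theorems therefore hold for any map $\F_q\to\F_q^d$ with this property, such as the images of $\gamma$ under invertible linear maps considered in \cite[\S3.3]{I}.

\begin{thebibliography}{99}

\bibitem{I}
C. Biswas, E. Carneiro, T. C. Flock, D. Oliveira e Silva, B. Stovall and J. Tautges,
\newblock Sharp endpoint extension inequalities for the moment curve on finite fields,
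\newblock arXiv:2508.08377 (2025).

\bibitem{II}
C. Biswas, E. Carneiro, T. C. Flock, J. Madrid, D. Oliveira e Silva, B. Stovall and J. Tautges,
\newblock Sharp endpoint extension inequalities for the moment curve on finite fields II: an extremal property of the uniform distribution,
\newblock arXiv:2609.29882 (2026).

\bibitem{BS23}
C. Biswas and B. Stovall,
\newblock Existence of extremizers for Fourier restriction to the moment curve,
\newblock Trans. Amer. Math. Soc. {\bf 376} (2023), no. 5, 3473--3492.

\bibitem{CS26}
\'A. Ch\'avez and S. Sheng,
\newblock Stability of Khintchine-type inequalities via log-monotonicity,
\newblock arXiv:2606.19313 (2026).

\bibitem{Dr85}
S. Drury,
\newblock Restrictions of Fourier transforms to curves,
\newblock Ann. Inst. Fourier (Grenoble) {\bf 35} (1985), no. 1, 117--123.

\bibitem{Go26}
F. Gon\c{c}alves,
\newblock A component-wise inequality for permutation matches,
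\newblock arXiv:2609.31979 (2026).

\bibitem{GROS}
C. Gonz\'alez-Riquelme and D. Oliveira e Silva,
\newblock Sharp extension inequalities on finite fields,
\newblock arXiv:2405.16647 (2024).

\bibitem{HLP}
G. H. Hardy, J. E. Littlewood and G. P\'olya,
\newblock {\it Inequalities}, 2nd ed.,
\newblock Cambridge University Press, Cambridge, 1952.

\bibitem{HNT}
A. Havrilla, P. Nayar and T. Tkocz,
\newblock Khinchin-type inequalities via Hadamard's factorisation,
\newblock arXiv:2102.09500 (2021).

\bibitem{JTT25}
J. Jakimiuk, C. Tang and T. Tkocz,
\newblock Khinchin inequalities for uniforms on spheres with a deficit,
\newblock arXiv:2506.22040 (2025).

\bibitem{MT}
G. Mockenhaupt and T. Tao,
\newblock Restriction and Kakeya phenomena for finite fields,
\newblock Duke Math. J. {\bf 121} (2004), no. 1, 35--74.

\bibitem{Ne75}
C. M. Newman,
\newblock An extension of Khintchine's inequality,
\newblock Bull. Amer. Math. Soc. {\bf 81} (1975), 913--915.

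\bibitem{Pe95}
G. Pe\v{s}kir,
\newblock Best constants in Kahane--Khintchine inequalities for complex Steinhaus functions,
\newblock Proc. Amer. Math. Soc. {\bf 123} (1995), no. 10, 3101--3111.

\bibitem{RS09}
L. B. Richmond and J. Shallit,
\newblock Counting abelian squares,
\newblock Electron. J. Combin. {\bf 16} (2009), no. 1, Research Paper 72.

\bibitem{Ri73}
Y. Rinott,
\newblock Multivariate majorization and rearrangement inequalities with some applications to probability and statistics,
\newblock Israel J. Math. {\bf 15} (1973), 60--77.

\bibitem{Wa44}
G. N. Watson,
\newblock {\it A Treatise on the Theory of Bessel Functions}, 2nd ed.,
\newblock Cambridge University Press, Cambridge, 1944.

\end{thebibliography}
\end{document}
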